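\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{apxthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{note}[thm]{Note}

\DeclareMathOperator{\Lk}{Lk}
\DeclareMathOperator{\CAT}{CAT}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\wt}{\widetilde}

\title{Hyperbolicity Without Strict Small Cancellation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{small cancellation, hyperbolic group, $\ell^2$-Betti number, surface subgroup, Bourdon building}
\subjclass[2020]{20F06, 20F65, 20F67}

\begin{document}

\begin{abstract}
We show that a hyperbolic small cancellation group need not satisfy any strict small cancellation condition, even virtually. For each of the conditions $C(6)$, $C(4)$-$T(4)$ and $C(3)$-$T(6)$, we construct a finite presentation of a hyperbolic group none of whose finite index subgroups embeds in a classical or graphical $C(p)$-$T(q)$ group with $1/p+1/q<1/2$.

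We also show that the classical conditions $C(n)$-$T(4)$, $n\ge5$, define distinct classes of groups up to quasi-isometry. Both results come from an inequality between the second $\ell^2$-Betti number of a group and the Euler characteristics of its surface subgroups.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Small cancellation theory \cite{Gre60,LS77} is one of the oldest sources of negatively curved groups, and it served as a model for Gromov's theory of hyperbolic groups \cite{Gro87}. Its graphical version \cite{RS87,Gro03,Oll06,Gru15a}, in which relators are graphs rather than words, produces a much wider range of examples. In both versions the conditions $C(p)$-$T(q)$ are of two kinds. The \emph{strict} conditions, those with $1/p+1/q<1/2$, express negative curvature and force hyperbolicity for finite presentations \cite{GS90,Gru15a}. The borderline conditions $C(6)$, $C(4)$-$T(4)$ and $C(3)$-$T(6)$ express nonpositive curvature, and lead to actions on systolic complexes \cite{JS06,OP18}, on quadric complexes and Helly graphs \cite{Hod20,CCGHO25}, and on $\CAT(0)$ spaces \cite{Gui26}.

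For a finite borderline presentation, large flat diagrams are the only obstruction to hyperbolicity \cite{IS98}. This raises a converse problem: does a hyperbolic small cancellation group satisfy a strict condition for some other presentation, at least after passing to a finite index subgroup? The difficulty is to exclude all presentations of all such subgroups at once. Some separation results are known. Classical $C(6)$ groups do not contain $F_2\times F_2$ \cite{BW13}, and there are infinitely presented $C(p)$ groups with no graphical $Gr'(\frac16)$ presentation \cite{Gru15b}. Finitely presented classical $C'(\frac16)$ groups are cubulated \cite{Wis04}, so no infinite group with property~(T) is virtually of this kind. The first two results concern groups that are not hyperbolic. The third has no graphical analogue \cite{OW07}, and it cannot distinguish between cubulated groups.

This article solves the converse problem in the negative, for all three borderline conditions. We know of no earlier example of a two-dimensional hyperbolic group that is not virtually a graphical $C(7)$ group.

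\begin{mainthm}[The Separation Theorem]\label{thm:A}
Let $(p_0,q_0)$ be $(6,3)$, $(4,4)$ or $(3,6)$. There is a torsion-free hyperbolic group $G$ with a finite classical $C(p_0)$-$T(q_0)$ presentation such that no finite index subgroup of $G$ is a strict small cancellation group. When $(p_0,q_0)=(4,4)$, one can take $G$ to be the fundamental group of a compact nonpositively curved square complex.
\end{mainthm}

A \emph{$C(p)$-$T(q)$ group} is a group acting with finite stabilizers on a simply connected graphical $C(p)$-$T(q)$ complex, and a \emph{strict small cancellation group} is such a group with $1/p+1/q<1/2$. This class is closed under taking subgroups. It contains all groups with finite or infinite, classical or graphical presentations satisfying $C'(\frac16)$, $C(7)$, $C(5)$-$T(4)$, $C(4)$-$T(5)$ or $C(3)$-$T(7)$. See Definition~\ref{def:group}. The square complex group in Theorem~\ref{thm:A} is virtually special \cite{Ago13}, so the conclusion is not caused by a shortage of finite index subgroups.

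The same obstruction distinguishes the strict conditions from one another, and here it is invariant under quasi-isometry.

\begin{mainthm}\label{thm:B}
For every $n\ge5$ there is a compact classical $C(n)$-$T(4)$ complex whose fundamental group is not quasi-isometric to any finitely generated classical $C(n+1)$-$T(4)$ group, nor to any finitely generated graphical $C(6n-17)$ group.
\end{mainthm}

Theorems~\ref{thm:A} and~\ref{thm:B} are deduced from the following inequality, in which
\[
\kappa(p,q)=p\Bigl(\frac12-\frac1p-\frac1q\Bigr).
\]

\begin{mainthm}\label{thm:C}
Let $S_1,\dots,S_m$ be a spanning family of surfaces in a compact nonpositively curved polygonal complex $K$. If a finite index subgroup of $\pi_1K$ is a $C(p)$-$T(q)$ group with $1/p+1/q<1/2$, then
\[
\chi(K)\le b_2^{(2)}(K)\le\frac1{\kappa(p,q)}\sum_{i=1}^m|\chi(S_i)|.
\]
\end{mainthm}

A family of locally convex surfaces is \emph{spanning} if its links generate the homology of the links of $K$, and continue to do so when a simplex is deleted from a link. The exact condition is Definition~\ref{def:spanning}.

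To prove Theorem~\ref{thm:C}, we realize each $S_i$ in a hypothetical small cancellation complex by a reduced map, using a theorem of Hoda and Munro \cite{HM24}. The usual curvature count bounds the number of faces of this map in terms of $\chi(S_i)$. We then show that these few faces must carry all of the $\ell^2$-homology. This step is an induction outward from a basepoint, of the kind used to study the topology at infinity of $\CAT(0)$ complexes \cite{BMM03}. For Theorem~\ref{thm:A} we destroy the flats of a Coxeter group by a branched cover, a standard route to hyperbolicity \cite{Gro87,Bra99}, but we branch so sparsely that the surfaces remain almost flat.

The method has two limits. Theorem~\ref{thm:A} is a statement about commensurability, and we do not prove its analogue for quasi-isometry. It also gives a hyperbolic systolic group that does not virtually act properly on any two-dimensional $7$-systolic complex, but it does not address $7$-systolic complexes of higher dimension.

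\subsection{Structure of the paper}

Section~\ref{sec:sc} recalls graphical complexes and counts the faces of reduced surfaces in them. Section~\ref{sec:span} introduces spanning families and proves Lemma~\ref{lem:detect}, which says that such a family controls all infinite $2$-cycles. Section~\ref{sec:ineq} proves Theorem~\ref{thm:ineq}, which contains Theorem~\ref{thm:C}. Theorem~\ref{thm:A} is proved in Section~\ref{sec:flat} and Theorem~\ref{thm:B} in Section~\ref{sec:bourdon}. The appendix gives an explicit two-dimensional hyperbolic Coxeter group that is not virtually $C(7)$.

\section{Small Cancellation Complexes}\label{sec:sc}

Our conventions follow \cite{OP18,CCGHO25,Gui26}. Throughout, $p,q\ge3$.

\begin{defn}[Graphical complexes]
Let $f\colon\Gamma\to\Theta$ be a combinatorial immersion of graphs with $\Theta$ connected. The associated \emph{graphical complex} $Y$ is obtained by attaching to $\Theta$, along $f$, a cone on each component of $\Gamma$. We write $\Gamma_c$ for the base of the cone $c$. The $2$-cells of $Y$ are triangles, one for each edge of $\Gamma$. We call $Y$ \emph{classical} if every $\Gamma_c$ is a circle.
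\end{defn}

\begin{defn}[The conditions $C(p)$ and $T(q)$]
A \emph{piece} is a nontrivial immersed path in $\Theta$ with two distinct lifts to $\Gamma$. We say that $Y$ is $C(p)$ if no immersed cycle in $\Gamma$ maps to a concatenation of fewer than $p$ pieces.

A \emph{corner} is a pair $(a,b)$ of oriented edges of $\Gamma$ with the same initial vertex such that $a^{-1}b$ runs along an immersed cycle. We say that $Y$ is $T(q)$ if, for $3\le h<q$, there is no sequence of corners $(a_i,b_i)$, $i\in\Z/h$, with $b_i\ne a_{i+1}$ and $f(b_i)=f(a_{i+1})$ for all $i$.
\end{defn}

Such sequences of corners are what one sees around interior vertices of degree $h$ in reduced disk diagrams, so this is the usual $T(q)$ condition. The condition $T(3)$ is vacuous.

\begin{note}\label{note:polygon}
A combinatorial $2$-complex whose links are simplicial graphs becomes a classical graphical complex when each $2$-cell is subdivided as a cone. Its pieces have length one, and a sequence of corners as above is an immersed cycle in a link. It is therefore $C(p)$-$T(q)$ if its $2$-cells have at least $p$ sides and its links have girth at least $q$.
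\end{note}

\begin{defn}\label{def:group}
A \emph{$C(p)$-$T(q)$ group} is a group that acts on a simply connected graphical $C(p)$-$T(q)$ complex by automorphisms preserving $\Theta$, with finite point stabilizers. It is \emph{classical} if the complex can be chosen classical. It is a \emph{strict small cancellation group} if $1/p+1/q<1/2$.
\end{defn}

A group with a classical or graphical $C(p)$-$T(q)$ presentation is a $C(p)$-$T(q)$ group, by its action on the Cayley complex. Proper powers are allowed: one keeps a single cone on each relator cycle.

\begin{lem}\label{lem:quotient}
A torsion-free $C(p)$-$T(q)$ group $G$ is the fundamental group of a graphical $C(p)$-$T(q)$ complex, which is classical if $G$ is.
\end{lem}

\begin{proof}
The action is free. In particular it is free on the set of cones, so the quotient is a graphical complex with the same cones. Pieces and sequences of corners in the quotient lift to the universal cover, so the quotient is $C(p)$-$T(q)$.
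\end{proof}

\subsection{Reduced surfaces}

Surfaces are always closed, connected and orientable.

\begin{defn}
A combinatorial map $S\to Y$ from a cellulated surface is \emph{reduced} if it is locally injective away from the vertices of $S$. A \emph{face} of the map is the polygon formed by the triangles around a vertex of $S$ that is sent to a cone point.
\end{defn}

\begin{thm}[Hoda--Munro {\cite[Theorem~C]{HM24}}]\label{thm:HM}
Let $Y$ be a combinatorial $2$-complex and let $S$ be a surface of positive genus. Every embedding $\pi_1S\to\pi_1Y$ is induced by a reduced map $S\to Y$, for some cell structure on $S$.
\end{thm}

The next lemma is the standard count of small cancellation theory \cite[Chapter~V]{LS77}, carried out on a closed surface.

\begin{lem}\label{lem:faces}
Let $Y$ be a graphical $C(p)$-$T(q)$ complex. If a reduced map $S\to Y$ has $F$ faces, then $\kappa(p,q)F\le-\chi(S)$.
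\end{lem}

\begin{proof}
Every triangle of $S$ lies in exactly one face. So the preimage $\Lambda$ of $\Theta$ is a connected graph that cuts $S$ into $F$ disks. Local injectivity has two consequences. First, the boundary of each face is an immersed cycle in $\Gamma$. Since $f$ is an immersion, $\Lambda$ then has no vertex of degree one. Second, the two sides of each edge of $\Lambda$ determine distinct edges of $\Gamma$. Hence every arc of $\Lambda$ whose interior vertices have degree two maps to a piece. Likewise, the faces around a vertex of degree $h\ge3$ give a sequence of $h$ corners as in the definition of $T(q)$, so $h\ge q$.

If $\Lambda$ were a circle, the boundary of a face would be a single piece, contrary to $C(p)$. We may therefore suppress all vertices of degree two, obtaining a cell structure on $S$ with $V$ vertices, $E$ edges and $F$ faces. It satisfies $2E\ge qV$ and $2E\ge pF$. Thus
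\[
\chi(S)=V-E+F\le F-\Bigl(1-\frac2q\Bigr)E\le F-\Bigl(1-\frac2q\Bigr)\frac{pF}2=-\kappa(p,q)F.\qedhere
\]
\end{proof}

\begin{cor}\label{cor:asph}
A graphical $C(p)$-$T(q)$ complex with $1/p+1/q<1/2$ is aspherical.
\end{cor}

\begin{proof}
By Lemma~\ref{lem:faces}, it admits no reduced map from the sphere. A $2$-complex with this property is called diagrammatically reducible, and is aspherical \cite{Sie83,Ger87}.
\end{proof}

\section{Spanning Families}\label{sec:span}

\begin{defn}[Polygonal complexes]
A \emph{polygonal complex} is a compact connected $2$-complex $K$ whose $2$-cells are regular Euclidean polygons with at least four sides of unit length, and whose vertex links are simplicial graphs. We always assume that $K$ is \emph{nonpositively curved}: when each edge of a link is assigned its angle as length, every embedded cycle has length at least $2\pi$.
\end{defn}

The universal cover $\wt K$ is then $\CAT(0)$ and its closed cells are convex \cite[Chapter~II.5]{BH99}. In particular, $K$ is aspherical and $\pi_1K$ is torsion-free. The edges of the links have lengths in $[\pi/2,\pi)$.

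\begin{lem}\label{lem:flat}
If $\pi_1K$ is not hyperbolic, then $\wt K$ has a subcomplex isometric to the Euclidean plane. The vertex links of this subcomplex are cycles of length $2\pi$.
\end{lem}

\begin{proof}
By \cite[Theorem~III.H.1.5]{BH99}, there is an isometrically embedded Euclidean plane $E\subset\wt K$. It is closed, and the $1$-skeleton is nowhere dense in it. By invariance of domain, $E$ contains every open $2$-cell that it meets. So $E$ is a union of closed $2$-cells.
\end{proof}

\begin{defn}[Surfaces and planes]
A \emph{surface in $K$} is a subcomplex $S$ that is homeomorphic to a surface and whose link $\Lk_S(v)$ is a full subgraph of $\Lk(v)$ for each vertex $v$ of $S$. The components of the preimage of $S$ in $\wt K$ are the \emph{planes over $S$}.
\end{defn}

A path in a link that leaves a full subgraph and returns to it, without backtracking, has at least two edges and so has length at least $\pi$. Hence a surface in $K$ is locally convex. By \cite[Proposition~II.4.14]{BH99}, it is $\pi_1$-injective and the planes over it are convex copies of its universal cover. In particular it has positive genus.

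\begin{defn}[Spanning families]\label{def:spanning}
A \emph{simplex} of a graph $L$ is the empty set, a vertex or an edge. For a simplex $\sigma$, let $L\smallsetminus\sigma$ be the full subgraph on the vertices not in $\sigma$. A set $\mathcal P$ of planes is \emph{spanning} if, for every vertex $v$ of $\wt K$ and every simplex $\sigma$ of $\Lk(v)$,
\begin{enumerate}
\item $\Lk(v)\smallsetminus\sigma$ is connected, and
\item $H_1(\Lk(v)\smallsetminus\sigma;\R)$ is spanned by those cycles $\Lk_P(v)$, $P\in\mathcal P$, that lie in $\Lk(v)\smallsetminus\sigma$.
\end{enumerate}
A nonempty finite family of distinct surfaces in $K$ is \emph{spanning} if the set of all planes over its members is spanning. It is \emph{$w$-spanning} if this set remains spanning whenever fewer than $w$ planes are removed.
\end{defn}

From now on, chains in $\wt K$ have real coefficients and may have infinite support. We orient each plane and regard it as a $2$-cycle. A $2$-cycle $z$ determines a $1$-cycle $z_v$ in $\Lk(v)$ for each vertex $v$. We write $|z|$ for the union of the closed cells on which $z$ is nonzero.

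\begin{lem}\label{lem:detect}
Let $\mathcal P$ be a spanning set of planes. If a finitely supported $2$-cochain $\omega$ on $\wt K$ vanishes on every plane of $\mathcal P$, then it vanishes on every $2$-cycle.
\end{lem}

\begin{proof}
Fix a vertex $o$. Let $z\ne0$ be a $2$-cycle and let $\rho$ be the distance from $o$ to $|z|$. Each closed cell has a unique point nearest to $o$, so only finitely many points of $|z|$ are at distance $\rho$. Let $x$ be one of them. Call a plane of $\mathcal P$ \emph{tangent} if it contains $x$ and $x$ is its unique point nearest to $o$.

We claim that there is a finite linear combination $y$ of tangent planes with $x\notin|z-y|$. Granting this, $\omega(z-y)=\omega(z)$, and $|z-y|$ has no point at distance less than $\rho$ and fewer points at distance $\rho$ than $|z|$ has. The distances from $o$ to the closed cells form a closed discrete subset of $\R$. So after finitely many repetitions we reach a cycle whose support misses that of $\omega$, which proves that $\omega(z)=0$.

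If $x=o$, the claim follows from Definition~\ref{def:spanning} with $\sigma=\emptyset$, since every plane through $o$ is tangent. So suppose that $x\ne o$, and let $u$ be the direction at $x$ pointing to $o$. Every direction of $|z|$ at $x$ makes an angle at least $\pi/2$ with $u$, because $x$ is a nearest point \cite[Proposition~II.2.4]{BH99}. In particular, $x$ is not interior to a $2$-cell. Conversely, a plane through $x$ whose directions all make an angle at least $\pi/2$ with $u$ is tangent, by convexity and the $\CAT(0)$ law of cosines.

Suppose that $x$ is a vertex. Consider the vertices of $\Lk(x)$ at distance less than $\pi/2$ from $u$. Since edges of the link have lengths in $[\pi/2,\pi)$, they span a nonempty face $\sigma$ of the smallest simplex containing $u$. It follows that $\Lk(x)\smallsetminus\sigma$ lies at distance at least $\pi/2$ from $u$. The cycle $z_x$ lies in $\Lk(x)\smallsetminus\sigma$, so it is a linear combination of links of planes contained in that subgraph. These planes are tangent, and the corresponding combination $y$ satisfies $y_x=z_x$.

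Suppose finally that $x$ is interior to an edge $e$. The space of directions at $x$ consists of two poles, joined by an arc of length $\pi$ for each $2$-cell containing $e$. Both poles are directions of $|z|$, so $u$ is the midpoint of the arc of some $2$-cell $R$, and $z$ vanishes on $R$. Any plane of $\mathcal P$ that contains $e$ but not $R$ is tangent. Let $v$ be an endpoint of $e$. Let $a$ be the vertex of $\Lk(v)$ given by $e$, and let $ab$ be the edge given by $R$. The cycle $z_v$ vanishes on $ab$, and $\Lk(v)\smallsetminus ab$ is connected. Hence there is a $1$-cycle in $\Lk(v)\smallsetminus b$ that agrees with $z_v$ on all edges at $a$. Write it as a linear combination of links of planes contained in $\Lk(v)\smallsetminus b$, and discard the planes that do not contain $e$. What remains is a combination $y$ of tangent planes that agrees with $z$ on every $2$-cell containing $e$.
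\end{proof}

\section{The Surface Inequality}\label{sec:ineq}

We use only basic properties of von Neumann dimension \cite[Theorems~1.12 and~1.35]{Luc02}. Let $G=\pi_1K$. As $K$ is two-dimensional, $b_2^{(2)}(K)$ is the dimension of the Hilbert $G$-module of square-summable $2$-cycles in $\wt K$. It is multiplicative in finite covers. When $G$ is infinite,
\[
\chi(K)=b_2^{(2)}(K)-b_1^{(2)}(K)\le b_2^{(2)}(K).
\]
Finally, a Hilbert $G$-module with a bounded equivariant injection into $\ell^2(G)^d$ has dimension at most $d$.

\begin{thm}\label{thm:ineq}
Let $S_1,\dots,S_m$ be a spanning family of surfaces in a polygonal complex $K$. Suppose that a finite index subgroup of $\pi_1K$ is a $C(p)$-$T(q)$ group with $\kappa=\kappa(p,q)>0$. Then
\[
\chi(K)\le b_2^{(2)}(K)\le\frac1\kappa\sum_i|\chi(S_i)|.
\]
If the subgroup is a classical $C(p)$-$T(q)$ group and the family is $w$-spanning, then the right-hand side can be divided by $w$.
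\end{thm}

\begin{proof}
Replace $K$ by the finite cover corresponding to the subgroup, and the $S_i$ by the components of their preimages. This does not change the set of planes, and it multiplies all three quantities by the degree. So by Lemma~\ref{lem:quotient} we may assume that $G=\pi_1K$ is the fundamental group of a graphical $C(p)$-$T(q)$ complex $Y$. The first inequality holds because $G$ contains a surface group.

By Corollary~\ref{cor:asph}, there is a cellular homotopy equivalence $K\to Y$. Let $\phi$ be the induced equivariant map from the finite chains of $\wt K$ to those of $\wt Y$. Let $\psi$ be an equivariant homotopy inverse, with $\psi\phi-1=\partial h+h\partial$. Only finitely many orbits of cells of $\wt Y$ occur in the image of $\phi$, and on these all the maps are given by finite matrices over $\Z G$. They therefore extend to infinite chains, and they are bounded on square-summable chains. As $K$ has no $3$-cells,
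\begin{equation}\label{eq:inj}
\psi\phi(z)=z\qquad\text{for every $2$-cycle $z$ in $\wt K$.}
\end{equation}

For a cone $c$ of $\wt Y$ and a $2$-chain $z$ in $\wt K$, let $\phi_c(z)$ be the part of $\phi(z)$ lying in $c$. We view it as a $1$-chain in $\Gamma_c$. It is a $1$-cycle when $z$ is a cycle. Because $G$ acts freely on the set of cones, $\phi_c(z)$ depends on only finitely many coefficients of $z$. Set
\[
V_c=\operatorname{span}\{\phi_c(P):P\text{ is a plane}\},\qquad N_c=\#\{P:\phi_c(P)\ne0\},
\]
and let $\mathcal C$ be a set of representatives for the $G$-orbits of cones. We will prove that
\begin{equation}\label{eq:two}
b_2^{(2)}(K)\le\sum_{c\in\mathcal C}\dim V_c
\qquad\text{and}\qquad
\sum_{c\in\mathcal C}N_c\le\frac1\kappa\sum_i|\chi(S_i)|.
\end{equation}

For the first inequality, let $\lambda$ be a linear functional on the finite $1$-chains of $\Gamma_c$ that vanishes on $V_c$. Then $\lambda\circ\phi_c$ is a finitely supported cochain that vanishes on all planes. By Lemma~\ref{lem:detect} it vanishes on all cycles. Hence $\phi_c(z)\in V_c$ for every $2$-cycle $z$ and every cone $c$. Thus $\phi$ maps the square-summable $2$-cycles into $\bigoplus_{c\in\mathcal C}\ell^2(G)\otimes V_c$. It is injective on them by \eqref{eq:inj}, which gives the inequality.

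For the second, fix $i$, let $P$ be a plane over $S_i$, and let $H\cong\pi_1S_i$ be its stabilizer. The cover $Y_H=H\backslash\wt Y$ is aspherical, so the map $S_i=H\backslash P\to Y_H$ induced by $K\to Y$ is a homotopy equivalence. As $Y_H$ is two-dimensional, its group of finite integral $2$-cycles is $H_2(Y_H)\cong\Z$, and the image $\zeta$ of the fundamental cycle of $S_i$ generates it. The chain $\phi(P)$ is the pullback of $\zeta$ to $\wt Y$.

By Theorem~\ref{thm:HM}, there is also a reduced map $S'\to Y_H$ that is an isomorphism on fundamental groups, with $S'$ homeomorphic to $S_i$. It too is a homotopy equivalence, so it sends the fundamental cycle of $S'$ to $\pm\zeta$. Every cone of $Y_H$ on which $\zeta$ is nonzero therefore receives a face of $S'$. By Lemma~\ref{lem:faces}, there are at most $|\chi(S_i)|/\kappa$ such cones.

The planes over $S_i$ are the translates $gP$ with $gH\in G/H$. We have $\phi_c(gP)\ne0$ exactly when $\zeta$ is nonzero on the cone $Hg^{-1}c$. The map $(c,gH)\mapsto Hg^{-1}c$ from $\mathcal C\times G/H$ to the set of cones of $Y_H$ is injective, since $G$ acts freely on cones. So the planes over $S_i$ contribute at most $|\chi(S_i)|/\kappa$ to $\sum_{c\in\mathcal C}N_c$. Summing over $i$ completes the proof of \eqref{eq:two}.

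Since $\dim V_c\le N_c$, the first assertion of the theorem follows. Now suppose that $Y$ is classical and that the family is $w$-spanning. Then $\dim V_c\le1$, because $V_c$ consists of $1$-cycles in a circle. If $N_c<w$, then the planes on which $\phi_c$ vanishes form a spanning set, and Lemma~\ref{lem:detect} gives $V_c=0$. In either case $\dim V_c\le N_c/w$, and the second assertion follows from \eqref{eq:two}.
\end{proof}

\section{Nearly Flat Complexes}\label{sec:flat}

\subsection{Complexes from colored graphs}

Let $L$ be a finite simplicial graph with vertex set $I$ and an integer label $m_{st}\ge2$ on each edge $st$. Assume that the reciprocals of the labels of each triangle sum to at most $1$.

\begin{defn}
An \emph{$L$-graph} is a finite connected bipartite graph $\Omega$, with edges colored by $I$, such that
\begin{enumerate}
\item each vertex meets exactly one edge of each color, and
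\item for each edge $st$ of $L$, every cycle that alternates between the colors $s$ and $t$ has length at least $2m_{st}$.
\end{enumerate}
Attaching a polygon to each of the embedded cycles in (2) gives a complex $K(\Omega)$. We write $|\Omega|$ for the number of vertices.
\end{defn}

Every vertex link of $K(\Omega)$ is a copy of $L$, in which the edge $st$ has length at least $\pi-\pi/m_{st}$. Triangles have length at least $2\pi$ by assumption, and longer cycles do because each edge has length at least $\pi/2$. So $K(\Omega)$ is a polygonal complex.

Let $J$ be a cycle in $L$ that is a full subgraph, with vertices $s_1,\dots,s_k$ in cyclic order. The polygons with colors $s_j,s_{j+1}$ form a disjoint union of closed $2$-manifolds containing all the vertices of $\Omega$. To orient them, let each such polygon run through its edges of color $s_j$ from the first class of the bipartition to the second. These are surfaces in $K(\Omega)$, which we call the \emph{surfaces of type $J$}.

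\begin{note}\label{note:span}
Let $\mathcal J$ be a nonempty set of such cycles. Suppose that, for every simplex $\sigma$ of $L$, attaching disks to $L\smallsetminus\sigma$ along the members of $\mathcal J$ that it contains gives a connected, simply connected complex. Then the surfaces with types in $\mathcal J$ form a spanning family in $K(\Omega)$, for every $L$-graph $\Omega$.
\end{note}

The basic examples come from the Coxeter group
\[
W=\langle\, I\mid s^2\text{ for }s\in I,\ (st)^{m_{st}}\text{ for each edge }st\text{ of }L\,\rangle.
\]
This group is finitely generated and linear, so it is virtually torsion-free and residually finite \cite{Dav08}. Let $N$ be a torsion-free normal subgroup of finite index consisting of elements of even length. The Cayley graph $\Omega_N$ of $W/N$ is an $L$-graph whose alternating cycles have length exactly $2m_{st}$. We have $\pi_1K(\Omega_N)=N$ and
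\begin{equation}\label{eq:euler}
\frac{\chi(K(\Omega_N))}{|\Omega_N|}=1-\frac{|I|}2+\sum_{st}\frac1{2m_{st}}.
\end{equation}
The same formula, with $J$ in place of $L$, gives the total Euler characteristic of the surfaces of type $J$. The vertex sets of these surfaces are the cosets of the image in $W/N$ of the subgroup $W_J$ generated by $J$.

\subsection{Sparse branching}

We use two labeled graphs.
\begin{itemize}
\item[(H)] $L$ is the complete graph on five vertices, all labels are $3$, and $\mathcal J$ is the set of its $10$ triangles.
\item[(S)] $L$ is the $1$-skeleton of the $4$-cube, all labels are $2$, and $\mathcal J$ is the set of its $24$ cycles of length four, which bound the square faces.
\end{itemize}
In both cases each vertex of $L$ has degree four, each edge lies in three members of $\mathcal J$, and each immersed path of length two lies in exactly one. The value of \eqref{eq:euler} is $1/6$ in case (H) and $1$ in case (S). Each $W_J$ is an infinite Euclidean reflection group, and the surfaces of type $J$ in $K(\Omega_N)$ are tori.

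\begin{lem}\label{lem:HS}
In both cases, $\mathcal J$ satisfies the hypothesis of Note~\ref{note:span}.
\end{lem}

\begin{proof}
In case (H), the complex in question is the $2$-skeleton of a simplex of dimension at least two. In case (S), it is the $2$-skeleton of the union of the faces of $[0,1]^4$ that are disjoint from $\sigma$. If $\sigma$ is empty, this union is the whole cube. Otherwise, by symmetry, $\sigma$ is the face $x_1=\dots=x_k=0$ with $k\in\{3,4\}$. The union then consists of the facets $x_j=1$ with $j\le k$, and it is star-shaped about $(1,1,1,1)$.
\end{proof}

\begin{thm}\label{thm:nearlyflat}
In each of the cases \textup{(H)} and \textup{(S)} there is an $L$-graph $\Omega'$ such that $\pi_1K(\Omega')$ is hyperbolic and none of its finite index subgroups is a strict small cancellation group.
\end{thm}

\begin{proof}
Let $M=20000$. By residual finiteness, we can choose $N$ so that each $W_J$, $J\in\mathcal J$, has at least $M$ elements in its image in $W/N$. Write $\Omega=\Omega_N$. Each torus with type in $\mathcal J$ has at least $M$ vertices, and tori of the same type are disjoint. So there are at most $24|\Omega|/M$ tori. Choose one edge from each torus, and let $B$ be the set of chosen edges. Each edge lies in four polygons, so the number $D$ of polygons containing an edge of $B$ satisfies
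\[
D\le96|\Omega|/M.
\]

Consider the homomorphism $\pi_1\Omega\to(\Z/2)^B$ that counts, modulo $2$, how often a loop traverses each edge of $B$. Let $\Omega'\to\Omega$ be the connected cover given by its kernel, and let $d$ be the degree. The boundary of a polygon is an embedded cycle, so its image has order two if it contains an edge of $B$ and is trivial otherwise. Thus $\Omega'$ is an $L$-graph. Each of the $D$ polygons containing an edge of $B$ is covered by $d/2$ polygons of $K'=K(\Omega')$ with twice as many sides, which we call \emph{doubled}. Every other polygon is covered by $d$ copies of itself. Every surface of $K'$ with type in $\mathcal J$ maps onto a torus of $K(\Omega)$, and so contains a doubled polygon.

Suppose that $\pi_1K'$ is not hyperbolic, and let $E\subset\wt K'$ be a subcomplex as in Lemma~\ref{lem:flat}. In case (H) the angles of $K'$ are $2\pi/3$ and $5\pi/6$. In case (S) they are $\pi/2$ and $3\pi/4$, and $L$ has no triangles. In both cases a cycle of length $2\pi$ in a link belongs to $\mathcal J$ and involves no doubled polygon. So $E$ has no doubled polygons, and its link at each vertex $v$ is a cycle $J(v)\in\mathcal J$. If $v$ and $v'$ are joined by an edge of $E$, then the two polygons of $E$ on that edge determine a path of length two lying in both $J(v)$ and $J(v')$. Hence $J(v)=J(v')$. It follows that $E$ is a plane over a surface with type in $\mathcal J$. Such a plane contains a doubled polygon, a contradiction. So $\pi_1K'$ is hyperbolic.

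By Lemma~\ref{lem:HS}, the surfaces $S_i$ of $K'$ with types in $\mathcal J$ form a spanning family. Each polygon of $K(\Omega)$ lies in three of the tori. Counting cells gives
\[
\chi(K')=d\Bigl(\chi(K(\Omega))-\frac D2\Bigr)\ge d|\Omega|\Bigl(\frac16-\frac{48}M\Bigr),
\qquad
\sum_i|\chi(S_i)|=\frac{3dD}2\le d|\Omega|\,\frac{144}M.
\]
The function $\kappa$ is increasing in both variables. The minimal pairs with $1/p+1/q<1/2$ are $(7,3)$, $(5,4)$, $(4,5)$ and $(3,7)$, where it takes the values $1/6$, $1/4$, $1/5$ and $1/14$. So if a finite index subgroup of $\pi_1K'$ were a strict small cancellation group, Theorem~\ref{thm:ineq} would give
\[
\frac16-\frac{48}M\le14\cdot\frac{144}M.
\]
This says that $M\le12384$, which is false.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $K'=K(\Omega')$ be as in Theorem~\ref{thm:nearlyflat}. For $(6,3)$, let $X=K'$ in case (H). For $(4,4)$, let $X=K'$ in case (S). For $(3,6)$, let $X$ be obtained from $K'$ in case (H) by dividing each polygon into triangles at its center. The links of this last complex are cycles of length $6$ or $12$ and barycentric subdivisions of $L$, so they have girth at least $6$. In all three cases, the $2$-cells of $X$ have at least $p_0$ sides and its links are simplicial graphs of girth at least $q_0$.

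Identify all vertices of $X$. The link of the resulting vertex is the disjoint union of the links of $X$. By Note~\ref{note:polygon}, we obtain the complex of a finite classical $C(p_0)$-$T(q_0)$ presentation of $G=\pi_1K'*F$, where $F$ is free of finite rank. This group is torsion-free and hyperbolic. If a finite index subgroup of $G$ were a strict small cancellation group, then its intersection with $\pi_1K'$ would be one as well, contrary to Theorem~\ref{thm:nearlyflat}.

In case (S), cut each polygon into squares by joining its center to the midpoints of its sides. The links of the subdivision are copies of $L$, complete bipartite graphs, and cycles of length $4$ or $8$. None contains a triangle. So $G$ is the fundamental group of a compact nonpositively curved square complex.
\end{proof}

\section{Bourdon Buildings}\label{sec:bourdon}

For $n\ge5$ and $r\ge3$, the \emph{Bourdon building} $I_{n,r}$ is the unique simply connected complex of $n$-gons all of whose links are complete bipartite graphs on $r+r$ vertices \cite[Proposition~2.2.1]{Bou97}. It is hyperbolic.

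\begin{thm}[Bourdon--Pajot, Haglund, Agol]\label{thm:rigid}
Any two finitely generated groups quasi-isometric to $I_{n,r}$ have isomorphic finite index subgroups.
\end{thm}

Indeed, such a group acts properly and cocompactly on $I_{n,r}$ by \cite{BP00}. It is then virtually torsion-free, with separable quasiconvex subgroups, by \cite{Ago13}. So it is commensurable with a standard lattice by \cite[Theorem~1.3]{Hag06}. See also \cite[Theorem~1.11]{She22}.

\begin{defn}
Take a regular $n$-gon for each $x\in(\Z/r)^n$, with sides labeled cyclically by $\Z/n$. Identify the $i$th sides of two polygons whenever their indices differ only in the $i$th coordinate, matching endpoints according to the labels. Call the result $K_{n,r}$.
\end{defn}

A vertex between sides $i$ and $i+1$ is determined by the remaining $n-2$ coordinates. Its link is the join of two copies of $\Z/r$, one for each of the coordinates $i$ and $i+1$. So $K_{n,r}$ is a polygonal complex with universal cover $I_{n,r}$, and it is a classical $C(n)$-$T(4)$ complex by Note~\ref{note:polygon}. We have
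\[
\chi(K_{n,r})=r^n\Bigl(1-\frac nr+\frac n{r^2}\Bigr).
\]

Given two-element subsets $A_1,\dots,A_n$ of $\Z/r$, let $S(A_1,\dots,A_n)$ be the union of the polygons indexed by $A_1\times\dots\times A_n$. Its links are the $4$-cycles $A_i*A_{i+1}$. Adjacent polygons are mirror images across their common side, and the adjacency graph is the $1$-skeleton of an $n$-cube, so it is connected and orientable. It is therefore a surface in $K_{n,r}$, with Euler characteristic $-2^n(n/4-1)$.

Deleting a simplex from a link of $K_{n,r}$ leaves a connected join $U*U'$, where $U$ and $U'$ are subsets of $\Z/r$ omitting at most one element each. We have
\begin{equation}\label{eq:join}
H_1(U*U';\R)=\wt H_0(U;\R)\otimes\wt H_0(U';\R),
\end{equation}
and the $4$-cycle $\{a,b\}*\{a',b'\}$ corresponds to $\pm(a-b)\otimes(a'-b')$.

\begin{lem}\label{lem:all}
The family of all the surfaces $S(A_1,\dots,A_n)$ is $w$-spanning for $w=(r-2)^2(r-1)^{n-2}$. The sum of the absolute values of their Euler characteristics is $r^n(r-1)^n(n/4-1)$.
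\end{lem}

\begin{proof}
There are $\binom r2^n$ surfaces, which gives the sum. Each $4$-cycle in a link of $I_{n,r}$ is the link of exactly $(r-1)^{n-2}$ planes. After fewer than $w$ planes are removed, fewer than $(r-2)^2$ of the $4$-cycles in any link fail to be links of planes. So it suffices to show that a nonzero linear functional on \eqref{eq:join} is nonzero on at least $(r-2)^2$ of the $4$-cycles.

A nonzero functional on $\wt H_0(U;\R)$ is given by a nonconstant function on $U$. It is therefore nonzero on $a-b$ for at least $|U|-1\ge r-2$ pairs $\{a,b\}$. Given a nonzero functional on the tensor product, choose $a'-b'$ so that the induced functional on the first factor is nonzero. This gives $r-2$ pairs $\{a,b\}$, each of which induces a nonzero functional on the second factor. Each of those is in turn nonzero on at least $r-2$ pairs.
\end{proof}

\begin{lem}\label{lem:few}
If $r$ is even, then $K_{n,r}$ has a spanning family of surfaces $S_i$ with $\sum_i|\chi(S_i)|=r^n(n-4)$.
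\end{lem}

\begin{proof}
For $\delta\in\Z/2$, let $M_\delta$ be the partition of $\Z/r$ into the pairs $\{a,a+1\}$ with $a\equiv\delta\pmod2$. A cycle is $3$-colorable, so we can choose nonzero linear forms $\ell_i$ on $(\Z/2)^2$, for $i\in\Z/n$, with $\ell_i\ne\ell_{i+1}$. For each $\epsilon\in(\Z/2)^2$, take all the surfaces $S(A_1,\dots,A_n)$ with $A_i\in M_{\ell_i(\epsilon)}$ for every $i$. For fixed $\epsilon$ these surfaces partition the set of polygons, so they contribute $r^n(n/4-1)$ to the sum.

Each map $(\ell_i,\ell_{i+1})$ is a bijection of $(\Z/2)^2$. Hence every $4$-cycle $\{a,a+1\}*\{a',a'+1\}$ in every link is the link of a chosen surface. If $U$ omits at most one element of $\Z/r$, then the differences of consecutive elements of $U$ span $\wt H_0(U;\R)$. So the family is spanning by \eqref{eq:join}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
We show that $K_{n,r}$ has the required property when $r$ is even and sufficiently large. Let $G'$ be a finitely generated group quasi-isometric to $\pi_1K_{n,r}$. By Theorem~\ref{thm:rigid}, a finite index subgroup of $\pi_1K_{n,r}$ embeds in $G'$.

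Suppose that $G'$ is a classical $C(n+1)$-$T(4)$ group. Since $\kappa(n+1,4)=(n-3)/4$, Theorem~\ref{thm:ineq} and Lemma~\ref{lem:all} give
\[
1-\frac nr+\frac n{r^2}\le\frac{n-4}{n-3}\Bigl(\frac{r-1}{r-2}\Bigr)^2.
\]
Suppose instead that $G'$ is a graphical $C(6n-17)$ group. Since $\kappa(6n-17,3)=n-4+\frac16$, Theorem~\ref{thm:ineq} and Lemma~\ref{lem:few} give
\[
1-\frac nr+\frac n{r^2}\le\frac{n-4}{n-4+\frac16}.
\]
As $r\to\infty$, the left-hand sides tend to $1$ and the right-hand sides tend to limits less than $1$. So both inequalities fail for large $r$.
\end{proof}

\appendix

\section*{Appendix. A Coxeter group}

If one only wants to exclude $C(7)$, the $(2,3,7)$ triangle group is already flat enough and no branching is needed.

Let $\Pi$ be the incidence graph of the projective plane of order four. It has $21$ points, $21$ lines and $105$ edges, and its girth is $6$. Let $L$ be the suspension of $\Pi$. Label the edges of $\Pi$ by $2$, the edges from the two poles to the points by $3$, and the edges from the poles to the lines by $7$. Let $W$ be the associated Coxeter group, which has rank $44$.

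\begin{apxthm}
The group $W$ is hyperbolic, has virtual cohomological dimension two, and has no finite index subgroup that is a graphical $C(7)$ group.
\end{apxthm}

\begin{proof}
The graph $L$ has $210$ triangles, each labeled $2,3,7$. Let $K=K(\Omega_N)$ be as in Section~\ref{sec:flat}. It is an aspherical $2$-complex containing $\pi_1$-injective surfaces, so $N$ has cohomological dimension two. In a link of $K$, a triangle has length $85\pi/42$. Any longer cycle has length greater than $2\pi$, because no $4$-cycle has all labels equal to $2$. So $W$ is hyperbolic by Lemma~\ref{lem:flat}.

The graph $\Pi$ stays connected when a point, a line, or an incident point and line are deleted. Indeed, two remaining lines either meet in a remaining point or both meet, in remaining points, a line that avoids the deleted point. Also, every remaining point lies on a remaining line. So for each simplex $\sigma$ of $L$, filling the triangles of $L\smallsetminus\sigma$ gives the cone on, or the suspension of, a connected graph. By Note~\ref{note:span}, the surfaces $S_i$ whose types are triangles form a spanning family.

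By \eqref{eq:euler},
\[
\frac{\chi(K)}{|\Omega_N|}=1-\frac{44}2+\frac{105}4+\frac{42}6+\frac{42}{14}=\frac{61}4,
\qquad
\frac1{|\Omega_N|}\sum_i|\chi(S_i)|=\frac{210}{84}=\frac52.
\]
If a finite index subgroup of $W$ were a $C(7)$ group, then its intersection with $N$ would be one too. Since $\kappa(7,3)=1/6$, Theorem~\ref{thm:ineq} would give $61/4\le15$, which is false.
\end{proof}

\end{document}
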